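\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nat}{\mathbf{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cont}[1]{\mathcal{H}^{#1}_\infty}
\newcommand{\seq}[1]{\underline{#1}}
\newcommand{\cB}{\overline{B}}
\newcommand{\cR}{\overline{R}}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Limsup sets of random rectangles]%
{A short proof of the dimension formula for limsup sets of random rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The formula of Ekstr\"om, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala for
the Hausdorff dimension of a limsup set of random rectangles in a product of
Ahlfors regular spaces is derived directly from the Borel--Cantelli lemma,
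Fubini's theorem and Baire's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The limsup set of a sequence of sets $(A_n)$ is
\[
\limsup_n A_n=\bigcap_{N=1}^\infty\bigcup_{n\ge N}A_n .
\]
When the sets are placed at random, one expects its Hausdorff dimension to be
the exponent of convergence of a series built from their sizes. Results of
this kind go back to Fan and Wu \cite{FW} and Durand \cite{Durand}, who treated
uniformly distributed arcs on the circle. For arcs of lengths $l_n$ the series
is $\sum_n l_n^t$. J\"arvenp\"a\"a et al.\ \cite{JJKLS} showed that for
rectangle-like sets in the torus the power $l_n^t$ should be replaced by a
singular value function. More general shapes were studied by Persson
\cite{Persson} and by Feng et al.\ \cite{FJJS}.

Ekstr\"om, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{EJJS} proved the
singular value formula for rectangles in a product of compact Ahlfors regular
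spaces. They argue by induction on the number of factors. The case of one
factor is quoted from earlier work, where it is deduced from the mass
transference principle of Beresnevich and Velani \cite{BV}. The induction step
uses a slicing inequality of Federer, the existence of compact subsets of
positive and finite Hausdorff measure, and the measurability of the dimension
of a random set. Later approaches to limsup sets in metric spaces pass through
general theorems. Eriksson-Bique \cite{EB} proved a Hausdorff content bound and
applied it to random open sets in unimodular groups, and Hu, Li and Yang
\cite{HLY} worked with large intersection classes in regular spaces.

For balls, a more direct route is known: one shows that the limsup set meets
most members of a family of test sets. Khoshnevisan, Peres and Xiao \cite{KPX}
did this for limsup random fractals, using Baire's theorem to produce the
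intersections and fractal percolation to supply the test sets. The method was
carried over to random balls in regular spaces in \cite{JJKLSX}. The work
closest to the present note is Ekstr\"om's proof \cite{Ekstrom} for balls in
the unit cube. He codes the cube by a symbolic space and splits the digits so
that both the space and the measure become products. The Borel--Cantelli lemma
and the theorems of Baire and Fubini then show that almost every fibre is hit.

This note proves the theorem of \cite{EJJS} by the same scheme, which is not
claimed as new. A general regular space does not come with such a splitting,
and the point added here is that none is needed. It is enough to embed a
product of two Cantor sets in the space so that the fibres have large
\emph{neighbourhoods} (Lemma~\ref{fibrelemma}). The embedded set may have
measure zero, and the random centres need never fall in it. The codimension of
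the fibres can be prescribed separately in each factor, and this makes
rectangles as easy as balls. The proof has no induction on the number of
factors and does not assume the result for balls. It uses no energies, no
transference or slicing theorems and no zero-one law.

Section~\ref{result} contains the statement and an outline of the argument.
A standard counting estimate is proved in Section~\ref{regular} and gives the
upper bound in Section~\ref{upper}. The test sets are constructed in
Section~\ref{auxiliary} and give the lower bound in Section~\ref{lower}.
Section~\ref{pairwise} records that the same proof applies to pairwise
independent centres.

\section{Main result}\label{result}

Call a Borel probability measure $\mu$ on a compact metric space $X$
\emph{$s$-regular}, where $s\ge0$, if for some $c\ge1$
\begin{equation}\label{regularity}
c^{-1}r^s\le\mu(B(x,r))\le cr^s
\qquad\text{for all $x\in X$ and $0<r\le1$.}
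\end{equation}
Any other positive bound on $r$ gives the same notion, with a different $c$.

For $i=1,\dots,d$, let $X_i$ be a compact metric space with an $s_i$-regular
probability measure $\mu_i$. Give $X_1^d=X_1\times\dots\times X_d$ the maximum
metric, and put $\mu=\mu_1\times\dots\times\mu_d$, $s=(s_1,\dots,s_d)$ and
$S=s_1+\dots+s_d$. For $x\in X_1^d$ and a $d$-tuple $r$ of positive numbers,
the open and closed \emph{rectangles} are
\[
R(x,r)=\prod_{i=1}^dB(x_i,r_i),\qquad \cR(x,r)=\prod_{i=1}^d\cB(x_i,r_i).
\]
Let $\Omega=(X_1^d)^\nat$ and $\Prob=\mu^\nat$. Given a sequence $\seq r=(r_n)$
of such $d$-tuples, the set to be studied is
\[
E_{\seq r}(\omega)=\limsup_n\cR(\omega_n,r_n),\qquad\omega\in\Omega .
\]

To define the singular value function at $t\in[0,S]$, choose a permutation
$\tau$ with $r_{\tau(1)}\ge\dots\ge r_{\tau(d)}$ and an index $k$ with
$\sum_{j<k}s_{\tau(j)}\le t\le\sum_{j\le k}s_{\tau(j)}$. Then
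\begin{equation}\label{svf}
\Phi_r^s(t)=\prod_{i=1}^dr_i^{t_i},\qquad\text{where}\quad
t_{\tau(j)}=
\begin{cases}
s_{\tau(j)}&\text{if }j<k,\\
t-\sum_{l<k}s_{\tau(l)}&\text{if }j=k,\\
0&\text{if }j>k.
\end{cases}
\end{equation}
The exponents satisfy $0\le t_i\le s_i$ and $t_1+\dots+t_d=t$, and they depend
on $r$ only through $\tau$.

\begin{theorem}[\cite{EJJS}]\label{main}
Let $\seq r$ be a bounded sequence of $d$-tuples of positive numbers, and let
\[
t_0=\inf\Big\{t\in[0,S];\ \sum_n\Phi_{r_n}^s(t)<\infty\Big\}\wedge S .
\]
Then $\dimh E_{\seq r}(\omega)=t_0$ for $\Prob$-a.e.\ $\omega$.
\end{theorem}

Boundedness of the radii is implicit in \cite{EJJS}, where the lower regularity
estimate is applied at the radii $r_{n,i}$. It excludes no limsup set, because
cutting the radii off at any positive number exceeding the diameter of $X_1^d$
leaves every rectangle unchanged. Without this cut-off the formula can fail: in
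$[0,1]^2$ the radii $r_n=(2^n,2^{-n})$ would give $t_0=2$, whereas the limsup
set has dimension at most $1$.

\subsection*{Overview of the proof}
The upper bound is the usual covering estimate. For the lower bound, let
$t<t_0$. By the pigeonhole principle there are fixed exponents $t_i$, with sum
$t$, such that $\sum_n\prod_ir_{n,i}^{t_i}=\infty$. In each $X_i$ one builds a
family of compact sets of codimension at most $t_i$, and their products form a
family $(F_y)$ in $X_1^d$. The $n$th rectangle hits a given piece of $F_y$ with
probability at least a constant times $\prod_ir_{n,i}^{t_i}$. Hence every piece
is hit infinitely often, and Baire's theorem gives a point of the limsup set in
$F_y$. On the other hand, for $\theta<1$ chosen in advance, a ball of radius
$\rho$ meets only a proportion $O(\rho^{\theta t})$ of the sets $F_y$. A set
that meets almost all of them must therefore have dimension at least
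$\theta t$.

\subsection*{Notation and conventions}
Open and closed balls are written $B(x,r)$ and $\cB(x,r)$, and
$N(A,r)=\{x;\ \dist(x,A)<r\}$. The symbol $\wedge$ denotes minimum, and
$\inf\emptyset=\infty$. The \emph{content} $\cont t(A)$ is the infimum of
$\sum_j\rho_j^t$ over all countable covers of $A$ by closed balls of radii
$\rho_j>0$. Recall that $\cont t(A)=0$ for $t>\dimh A$ and $\cont t(A)>0$ for
$t<\dimh A$.

Multiplying all metrics and radii by one constant $\kappa$ preserves the limsup
set, its dimension and regularity, and multiplies $\Phi_{r_n}^s(t)$ by
$\kappa^t$. From now on, all diameters of the spaces $X_i$ and all radii
$r_{n,i}$ are therefore assumed to be at most $1$.

\section{Regular spaces}\label{regular}

The only property of regular spaces needed, besides \eqref{regularity} itself,
is the following standard volume count (compare \cite[Lemma~2]{EJJS}).

\begin{lemma}\label{netlemma}
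Let $X$ carry a probability measure $\mu$ satisfying \eqref{regularity}, and
let $x\in X$ and $0<r\le R\le1$. There is a set $A\subset\cB(x,R)$, whose
points are at mutual distances at least $r$, such that the balls $B(p,r)$,
$p\in A$, cover $\cB(x,R)$ and
\[
c^{-2}(R/r)^s\le\#A\le4^sc^2(R/r)^s .
\]
\end{lemma}

\begin{proof}
If the points of $A\subset\cB(x,R)$ are at mutual distances at least $r$, the
balls $B(p,r/2)$, $p\in A$, are disjoint subsets of $B(x,2R)$. The upper
estimate in \eqref{regularity} is trivially valid for radii greater than $1$,
so $\#A\cdot c^{-1}(r/2)^s\le c(2R)^s$. Take such a set $A$ of largest
cardinality. Then the balls $B(p,r)$ cover $\cB(x,R)$, and hence
$c^{-1}R^s\le\#A\cdot cr^s$.
\end{proof}

\section{Upper bound}\label{upper}

This half of the theorem is deterministic, and the argument is that of
\cite{EJJS}.

\begin{lemma}\label{upperlemma}
For every $\omega\in\Omega$, one has $\dimh E_{\seq r}(\omega)\le t_0$.
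\end{lemma}

\begin{proof}
Applying Lemma~\ref{netlemma} to each side shows that a rectangle $\cR(x,r)$
with $r\in(0,1]^d$ can be covered by at most
\[
C\prod_{i;\ r_i>\rho}(r_i/\rho)^{s_i}
\]
closed balls of radius $\rho$, where $C$ is independent of $x$, $r$ and $\rho$.
Taking $r=(1,\dots,1)$ and letting $\rho\to0$ gives $\dimh X_1^d\le S$. Taking
instead $\rho=r_{\tau(k)}$, with $\tau$ and $k$ as in \eqref{svf}, gives
\[
\cont t\big(\cR(x,r)\big)\le
C\rho^t\prod_{j<k}(r_{\tau(j)}/\rho)^{s_{\tau(j)}}=C\,\Phi_r^s(t).
\]
Thus $\cont t(E_{\seq r}(\omega))\le C\sum_{n\ge N}\Phi_{r_n}^s(t)$ for every
$N$. If the series converges, the content vanishes and
$\dimh E_{\seq r}(\omega)\le t$.
\end{proof}

\section{An auxiliary lemma}\label{auxiliary}

The test sets are the sets $\varphi(y,Z)$ of the next lemma. Part (i) says that
a small ball meets few of them, and part (ii) says that every piece of each of
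them is easy to hit. Building Cantor subsets of regular spaces from nested,
separated balls is a standard device (see for instance \cite{MS}). Here each
ball receives two labels, one selecting the test set and one selecting a
position in it.

\begin{lemma}\label{fibrelemma}
Let $X$ be a compact metric space with an $s$-regular probability measure
$\mu$, and let $0\le t\le s$ and $0<\theta<1$. There are compact metric spaces
$Y$ and $Z$, a Borel probability measure $\nu$ on $Y$ and a continuous map
$\varphi\colon Y\times Z\to X$ with the following properties.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $x\in X$ and $r>0$,
\[
\nu\{y;\ \varphi(y,Z)\cap\cB(x,r)\ne\emptyset\}\le Cr^{\theta t}.
\]
\item[(ii)] For each non-empty open $V\subset Z$ there is $c_V>0$ such that,
for all $y\in Y$ and $0<r\le1$,
\[
\mu\big(N(\varphi(y,V),r)\big)\ge c_Vr^t .
\]
\end{enumerate}
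\end{lemma}

\begin{proof}
The set in (i) is measurable, being the projection of the compact set
$\varphi^{-1}(\cB(x,r))$. If $t=0$, let $Y$ be a point, $Z=X$ and
$\varphi(y,z)=z$. Then $C=1$ and $c_V=\mu(V)$ will do.

Suppose that $t>0$. For $0<\lambda\le1/8$, put
\[
a=\lceil\lambda^{-\theta t}\rceil,\qquad b=\lceil\lambda^{t-s}\rceil .
\]
Since $ab\le4\lambda^{(1-\theta)t}\lambda^{-s}$, one can fix $\lambda$ so small
that $ab\le c^{-2}(8\lambda)^{-s}$. For $0<\rho\le1$, Lemma~\ref{netlemma} then
provides $ab$ points of $\cB(x,\rho/2)$ at mutual distances at least
$4\lambda\rho$. So every closed ball of radius $\rho$ contains $ab$ closed
balls of radius $\lambda\rho$ at mutual distances at least $2\lambda\rho$.
Label them by the pairs in $\{1,\dots,a\}\times\{1,\dots,b\}$.

Let $Y=\{1,\dots,a\}^\nat$ with the uniform product measure $\nu$, and let
$Z=\{1,\dots,b\}^\nat$. Start from a closed ball of radius $1$ and iterate the
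subdivision. Following the labels $(y_1,z_1),\dots,(y_k,z_k)$ leads to a ball
$B_k(y,z)$ of radius $\lambda^k$, called a ball of level $k$. Balls of level
$k$ with different label sequences are at distance at least $2\lambda^k$. Let
$\varphi(y,z)$ be the unique point of $\bigcap_kB_k(y,z)$. This map is
continuous because the radii tend to zero.

For (i) it suffices to consider $r<1$. Choose $k\ge0$ with
$\lambda^{k+1}\le r<\lambda^k$. Then $\cB(x,r)$ meets at most one ball of level
$k$, so all $y$ in the set in (i) have the same first $k$ digits. The measure
of that set is at most
$a^{-k}\le\lambda^{k\theta t}\le\lambda^{-\theta t}r^{\theta t}$.

For (ii), choose a word $w$, of length $m$ say, such that $V$ contains every
sequence beginning with $w$. Let $k$ be the least integer with $k\ge m$ and
$2\lambda^k<r$, so that $\lambda^k\ge\lambda^{m+1}r/2$. As $z$ runs through the
sequences beginning with $w$, the balls $B_k(y,z)$ run through $b^{k-m}$
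disjoint balls. Each of them meets $\varphi(y,V)$ and has diameter less than
$r$. Therefore
\[
\mu\big(N(\varphi(y,V),r)\big)\ge b^{k-m}c^{-1}\lambda^{ks}
\ge c^{-1}b^{-m}\lambda^{kt}
\ge c^{-1}b^{-m}\big(\lambda^{m+1}/2\big)^tr^t. \qedhere
\]
\end{proof}

\section{Lower bound}\label{lower}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{upperlemma}, it is enough to show that
$\dimh E_{\seq r}(\omega)\ge\theta t$ almost surely whenever $0<t<t_0$ and
$0<\theta<1$. One then lets $t\to t_0$ and $\theta\to1$ along sequences.

The series $\sum_n\Phi_{r_n}^s(t)$ diverges, and only finitely many exponent
vectors occur in \eqref{svf} as $r$ varies. Hence there are $t_i\in[0,s_i]$
with $t_1+\dots+t_d=t$ and
\begin{equation}\label{diverges}
\sum_n\prod_{i=1}^dr_{n,i}^{t_i}=\infty .
\end{equation}
Apply Lemma~\ref{fibrelemma} to each $X_i$, with the parameters $t_i$ and
$\theta$. Let $Y$, $Z$, $\nu$ and $\varphi\colon Y\times Z\to X_1^d$ be the
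products of the resulting $Y_i$, $Z_i$, $\nu_i$ and $\varphi_i$. Let
$\mathcal V$ be a countable base of $Z$ consisting of non-empty open sets of
the form $V=V_1\times\dots\times V_d$.

For $V\in\mathcal V$, put
\[
G_n(V)=\{(\omega,y);\ \varphi(y,V)\cap R(\omega_n,r_n)\ne\emptyset\}.
\]
This set is open in $\Omega\times Y$, since $\varphi$ is continuous and the
rectangle is open. For fixed $y$, the event $(\omega,y)\in G_n(V)$ says exactly
that $\omega_{n,i}\in N(\varphi_i(y_i,V_i),r_{n,i})$ for every $i$. These
events are independent for different $n$, and by Lemma~\ref{fibrelemma}(ii),
\begin{equation}\label{hit}
\Prob\{\omega;\ (\omega,y)\in G_n(V)\}\ge\prod_{i=1}^dc_{V_i}r_{n,i}^{t_i}.
\end{equation}
By \eqref{diverges} and the Borel--Cantelli lemma, infinitely many of them
occur almost surely. Thus the Borel set
\[
G=\bigcap_{V\in\mathcal V}\limsup_nG_n(V)
\]
satisfies $\Prob\{\omega;\ (\omega,y)\in G\}=1$ for every $y$. By Fubini's
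theorem, almost every $\omega$ has the property that $(\omega,y)\in G$ for
$\nu$-a.e.\ $y$. Fix such an $\omega$.

If $(\omega,y)\in G$, then for each $N$ the open set
\[
\Big\{z\in Z;\ \varphi(y,z)\in\bigcup_{n\ge N}R(\omega_n,r_n)\Big\}
\]
meets every $V\in\mathcal V$, and so is dense in $Z$. By Baire's theorem some
$z$ belongs to all of these sets, and then
$\varphi(y,z)\in E_{\seq r}(\omega)$. Hence $\varphi(y,Z)$ meets
$E_{\seq r}(\omega)$ for $\nu$-a.e.\ $y$.

Finally, let the balls $\cB(x_j,\rho_j)$ cover $E_{\seq r}(\omega)$. Each of
them is a product of balls of radius $\rho_j$, so Lemma~\ref{fibrelemma}(i),
applied in each factor, gives
\[
1\le\sum_j\nu\{y;\ \varphi(y,Z)\cap\cB(x_j,\rho_j)\ne\emptyset\}
\le\sum_j\prod_{i=1}^dC_i\rho_j^{\theta t_i}
=C_1\cdots C_d\sum_j\rho_j^{\theta t}.
\]
Thus $\cont{\theta t}(E_{\seq r}(\omega))>0$, and
$\dimh E_{\seq r}(\omega)\ge\theta t$.
\end{proof}

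\section{Pairwise independent centres}\label{pairwise}

The proof never conditions on some of the centres, so it needs less than full
independence.

\begin{theorem}\label{pairwisethm}
Let $(\omega_n)$ be pairwise independent random points of $X_1^d$. Suppose that
for some $\gamma>0$ the distribution of every $\omega_n$ is at least
$\gamma\mu$. Then, with $\seq r$ and $t_0$ as in Theorem~\ref{main}, almost
surely $\dimh E_{\seq r}(\omega)=t_0$.
\end{theorem}

\begin{proof}
Lemma~\ref{upperlemma} holds for every sequence of centres. In
Section~\ref{lower}, let $\Prob$ be the law of $(\omega_n)$. The right-hand
side of \eqref{hit} acquires the factor $\gamma$, and the events there are
pairwise independent. By the Erd\H os--R\'enyi form of the Borel--Cantelli
lemma \cite{ER}, if pairwise independent events have probabilities with
infinite sum, then almost surely infinitely many of them occur. The rest of the
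proof is unchanged.
\end{proof}

For example, the formula holds on the torus $\mathbf R^d/\mathbf Z^d$ for the
centres $\omega_n=\alpha+n\beta$, where $\alpha$ and $\beta$ are independent
and uniformly distributed.

\end{document}
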